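# THE CUBE-ROOT BIAS OF PROJECTION DEPTH TRIMMED MEANS

Claude

*Autonomous unpublished manuscript*

Projection depth trimmed means are known to be asymptotically linear, with remainder $o_p(n^{-1/2})$, when the direction that determines the outlyingness is unique. This paper removes the uniqueness condition and determines the remainder. For the median and the MAD, at a smooth density in any dimension $d\ge2$, the remainder equals $n^{-2/3}B+n^{-3/4}\zeta_n$. Here $B$ is an explicit nonrandom vector and $\zeta_n$ has a mixed normal limit. Nothing is assumed about the shape of the depth contours. The vector $B$ vanishes at symmetric models but is nonzero at models arbitrarily close to the normal. The optimal rate of normal approximation is therefore $n^{-1/6}$, and its constant is obtained.

**1. Introduction.** Data depth orders multivariate observations from the center outward, and so allows the outermost ones to be discarded before averaging. Zuo [22] studied this procedure for projection depth. His main limit theorem (Theorem 7 of [22]) writes the estimation error as an average of independent terms plus $o_p(n^{-1/2})$. It assumes that almost every point of the trimming region has a unique direction of largest outlyingness. Its proof relies on Theorem 5 of [22], which assumes uniqueness at every point of the trimming contour.

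Two questions arise. Are such geometric conditions needed? And how large is the remainder? The later limit theorems known to us, reviewed in Section 5, are also of first order and do not answer the second question. Sample quantiles [10] suggest the order $n^{-3/4}$.

We show that no geometric condition is needed, and that $n^{-3/4}$ is in general the wrong answer. A sample depth region is an intersection of randomly displaced halfspaces. Near each boundary point, the halfspaces that happen to move furthest inward determine the region. Their normals range over angles of order $n^{-1/3}$, and the region shrinks by an amount of order $n^{-2/3}$. The shrinkage has the same sign all along the contour, so it survives averaging. The result is the expansion

$$PTM^\alpha(F_n)-PTM^\alpha(F)=\frac1n\sum_{i=1}^n\ell(X_i)+n^{-2/3}B+n^{-3/4}\zeta_n .$$

We identify both $B$ and the limit law of $\zeta_n$.

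Section 2 contains the definitions and the geometric fact that replaces uniqueness. Section 3 gives the first-order theorem and the expansion. Section 4 derives the exact rate of normal approximation. Section 5 discusses related work and the scope of the results. All proofs are in the Appendix.

## 2. Depth regions and trimmed means.

2.1. *Definitions.* Let $X_1,\dots,X_n$ be a sample from a distribution $F$ on $\mathbb R^d$, $d\ge2$, with density $f$. Write $P$ and $P_n$ for the true and empirical measures, $S$ for the unit sphere, and $\mathcal H$ for $(d-1)$-dimensional Hausdorff measure. Let $\mu(u)$ and $\sigma(u)$ be affine equivariant location and scale measures of $u'X$, with sample versions $\mu_n(u)$ and $\sigma_n(u)$. Throughout, $\mu$ and $\sigma$ are continuous on $S$ and $\sigma>0$ there. The outlyingness and the projection depth are

$$O(x)=\sup_{u\in S}\frac{u'x-\mu(u)}{\sigma(u)},\qquad PD(x)=\frac1{1+O(x)}.\tag{1}$$

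The sample outlyingness is $O_n$. After a translation, the convex function $O$ takes its minimum $\beta^*$ at the origin. Fix $0<\alpha<\max PD$ and put $\beta=(1-\alpha)/\alpha>\beta^*$.

For a bounded function $h$ on $S$, let $[h]=\{y:u'y\le h(u)\text{ for all }u\in S\}$. Put

$$h_t=\mu+t\sigma,\qquad \delta_t=(\mu_n-\mu)+t(\sigma_n-\sigma).$$

The depth regions are $K_t=\{O\le t\}=[h_t]$ and $K_{n,t}=\{O_n\le t\}=[h_t+\delta_t]$. Write $K=K_\beta$.

Let $w$ be a Lipschitz weight function on $[\alpha,1]$. Let $\lambda$ be the signed measure with an atom $w(\alpha)$ at $\beta$ and density $(1+t)^{-2}w^{(1)}(1/(1+t))$ on $(0,\beta)$. Set $W(s)=\lambda([s,\infty))$. Then

$$w(PD(y))1\{PD(y)\ge\alpha\}=W(O(y))=\int1_{K_t}(y)\,\lambda(dt).$$

Also $W(s)=W_0(s)+w(\alpha)1\{s\le\beta\}$, where $W_0$ is Lipschitz. Assume that $c_0=PW(O)\neq0$. The trimmed means of [22] are

$$T=PTM^\alpha(F)=\frac{P[yW(O(y))]}{c_0},\qquad T_n=PTM^\alpha(F_n)=\frac{P_n[yW(O_n(y))]}{P_nW(O_n)}.$$

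2.2. *The maximizing direction.* For $x$ with $t=O(x)>\beta^*$, put $m_x(u)=h_t(u)-u'x\ge0$. Let $r(x)$ be the radius of the largest ball that lies in $K_t$ and contains $x$.

**PROPOSITION 1.** *If $r(x)>0$, the supremum in (1) is attained at a single direction $v(x)$, and*

$$m_x(v(x))=0,\qquad m_x(u)\ge\tfrac12r(x)\|u-v(x)\|^2,\quad u\in S.\tag{2}$$

*For $\beta^*<t\le\beta$ and $0<\gamma<1$,*

$$\int_{\partial K_t}r^{-\gamma}\,d\mathcal H\le C_\gamma(t-\beta^*)^{-\gamma}.\tag{3}$$

Inequality (3) is a form of the rolling ball bound of McMullen [16] and Schütt and Werner [21]. It shows that $v(x)$ is unique at $\mathcal H$-almost every point of each of these contours. It also controls the points at which uniqueness nearly fails.

Wherever $O$ is differentiable, $\nabla O=v/\sigma(v)$ for any maximizer $v$. Hence $K_{\beta^*}$ is Lebesgue null, and the coarea formula reads $dx=\sigma(v(x))\,\mathcal H(dx)\,dt$. Our results are expressed through the vector measure $\Lambda$ defined by

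$$\int\phi\,d\Lambda=\frac1{c_0}\int_{(\beta^*,\beta]}\int_{\partial K_t}\phi(x)(x-T)f(x)\,\mathcal H(dx)\,\lambda(dt).$$

Whenever a point $x$ is under discussion, $t$, $v$ and $r$ stand for $O(x)$, $v(x)$ and $r(x)$.

## 3. Asymptotics.

3.1. *Asymptotic normality without conditions on the contours.* We need one condition on the univariate estimators.

(A) Uniformly in $u\in S$,
$$\mu_n(u)-\mu(u)=P_nf_1(\cdot,u)+o_p(n^{-1/2}),\qquad\sigma_n(u)-\sigma(u)=P_nf_2(\cdot,u)+o_p(n^{-1/2}).$$
The $f_j(\cdot,u)$ are centered and have a square integrable envelope. Each process $u\mapsto\sqrt nP_nf_j(\cdot,u)$ converges weakly in $\ell^\infty(S)$ to a process with continuous paths.

Put $\psi_{t,u}=f_1(\cdot,u)+tf_2(\cdot,u)$ and $L_t(u)=P_n\psi_{t,u}$. Define

$$\ell(y)=c_0^{-1}(y-T)W(O(y))+\int\psi_{t,v}(y)\,\Lambda(dx),\qquad V=\operatorname{cov}\ell(X).$$

**THEOREM 1.** *Assume (A), and let $f$ be continuous in a neighborhood of $\partial K$. Then*

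$$T_n-T=P_n\ell+o_p(n^{-1/2}),\qquad\sqrt n(T_n-T)\xrightarrow{d}N_d(0,V).$$

A change of variables shows that $\ell$ is the function $\tilde l_1+\tilde l_2+\tilde l_3$ of [22]. Condition (A) follows from (C3′) of that paper. Thus Theorem 1 contains Theorem 7 of [22]. It dispenses with the uniqueness conditions, with continuity of $\mu_n$ and $\sigma_n$, and with continuity of $w^{(1)}$.

3.2. *The remainder.* From now on $(\mu,\sigma)=(\mathrm{Med},\mathrm{MAD})$. The sample MAD may be replaced by $\mathrm{MAD}_k$ of [22] for any fixed $k$. We regard $\mu$, $\sigma$ and $h_t$ as positively homogeneous functions on $\mathbb R^d$. For $u\in S$ and $j\in\{-1,0,1\}$, let $p_j(u)$ be the density of $u'X$ at $h_j(u)$. Put $p=p_1+p_{-1}$.

(B1) $f$ is twice continuously differentiable, and $\|\nabla^kf(y)\|\le C(1+\|y\|)^{-d-1-k}$ for $k=0,1,2$.

(B2) $p_0>0$ and $p>0$ on $S$.

These conditions hold for nondegenerate normal and skew-normal laws, for $t$ laws with at least one degree of freedom, and for finite mixtures of these. They imply that $\mu$ and $\sigma$ are $C^3$ away from the origin. They also imply (A), with

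$$\psi_{t,u}(y)=\sum_{j=-1}^1a_j(t,u)\big(P\{u'X\le h_j(u)\}-1\{u'y\le h_j(u)\}\big),\tag{4}$$

$$a_0=\frac1{p_0}\Big(1-t\,\frac{p_1-p_{-1}}p\Big),\qquad a_{\pm1}=\pm\frac tp .$$

Both facts are proved in Lemmas A.2 and A.3.

Let $r(x)>0$. Let $G_x$ be the continuous centered Gaussian field on $v^\perp$ with $G_x(0)=0$ and $E(G_x(s)-G_x(\bar s))^2=\gamma_x(s-\bar s)$, where

$$\gamma_x(s)=\sum_{j=-1}^1a_j(t,v)^2\int_{\{v'y=h_j(v)\}}|s'(y-\nabla h_j(v))|\,f(y)\,\mathcal H(dy).$$

The field exists because $\gamma_x$ is a mixture of the Brownian variance functions $|s'z|$ and $\gamma_x(s)\le C\|s\|$. Define

$$\Psi(x)=E\sup_{s\in v^\perp}\big\{G_x(s)-\tfrac12s'\nabla^2h_t(v)s\big\},\qquad B=-\int\Psi\,d\Lambda.\tag{5}$$

We shall see that $0\le\Psi\le Cr^{-1/3}$, so $B$ is finite by (3). Finally, let $Z$ be the Gaussian limit of $\sqrt nL_\beta$ on $S$, and put

$$\Gamma=\frac{w(\alpha)^2}{c_0^2}\int_{\partial K}(x-T)(x-T)'\,|Z(v(x))|\,f(x)\,\mathcal H(dx).$$

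**THEOREM 2.** *Under (B1) and (B2),*

$$T_n-T=P_n\ell+n^{-2/3}B+n^{-3/4}\zeta_n,$$

*where:*

(a) *there is a constant $C$ such that $\Pr(\|\zeta_n\|>\log^Cn)=O(n^{-k})$ for every $k$;*

(b) *$\zeta_n\xrightarrow{d}\Gamma^{1/2}N$, with $N\sim N_d(0,I)$ independent of $Z$.*

*If $w(\alpha)\ne0$ and $f$ is not identically zero on $\partial K$, then $V$ is positive definite, and so is $\Gamma$ almost surely.*

In the last case, which includes ordinary 0–1 trimming at a positive density, the order of the remainder is settled. It is exactly $n^{-2/3}$ if $B\ne0$ and exactly $n^{-3/4}$ if $B=0$.

The proof runs as follows. The sample contour near $x$ is displaced along $v$ by about $\inf_u\{m_x(u)+\delta_t(u)\}$. This infimum has mean close to $-n^{-2/3}\Psi(x)$. Once the linear term is removed, its fluctuations average out along the contour. The term $\zeta_n$ comes from the observations that fall between the true and sample contours, whose number is of order $\sqrt n$.

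**4. Accuracy of the normal approximation.** Let $\Delta_n(b)$ be the supremum over convex Borel sets $D$ of

$$\big|\Pr\{\sqrt n(T_n-T)\in D\}-N_d(b,V)(D)\big|.$$

**THEOREM 3.** *Assume (B1) and (B2), and let $V$ be positive definite. Then $\Delta_n(n^{-1/6}B)=O(n^{-1/4}\log^Cn)$, and*

$$\Delta_n(0)=\frac{\|V^{-1/2}B\|}{\sqrt{2\pi}}\,n^{-1/6}+O(n^{-1/4}\log^Cn).$$

*If $F$ is centrally symmetric, then $B=0$.*

The next result shows that the leading term does occur, in every dimension $d\ge2$ and at every trimming level. Let $f_0$ be the $N_d(0,I)$ density, let $\chi_d$ be the density of $\|N\|$, and put $m_0=\Phi^{-1}(3/4)$.

**COROLLARY 1.** *Let $0<\alpha<1$ and $w\equiv1$. Choose a smooth function $q$, compactly supported in $(0,m_0\min(1,\beta))$, such that*
$$\int q(s)s^d\,ds=0,\qquad\int q(s)s^{d+1}\,ds\ne0.$$
*Put $f(y)=f_0(y)+\varepsilon y_1q(\|y\|)$, with $\varepsilon\ne0$ so small that $f>0$. Then $T\ne0$ and*

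$$B=\omega_{d-1}\,\frac{(2+\beta^2e^{m_0^2/2})^{2/3}}{(\beta m_0)^{1/3}}\,\frac{\chi_d(\beta m_0)}{c_0}\,T\ne0.$$

*Here $\omega_k=E\sup_{s\in\mathbb R^k}\{\mathbb B(s)-\|s\|^2/2\}>0$, and $\mathbb B$ is Lévy's Brownian motion. In particular, the exponents $2/3$ in Theorem 2 and $1/6$ in Theorem 3 cannot be improved.*

Once the exponent is known, the generalized jackknife [20] removes the bias. For even $n$, let $\bar T_n$ be the average of the trimmed means of the two halves of the sample. By Theorem 2,

$$T_n-\frac{\bar T_n-T_n}{2^{2/3}-1}=T+P_n\ell+O_p(n^{-3/4}).$$

The asymptotic variance is unchanged, although the use of half samples can lower the breakdown point.

## 5. Concluding remarks.

5.1. *Related studies.* First-order limit theorems are given by Nolan [18] and Massé [14] for halfspace depth trimming, and by Zuo, Cui and He [23] for smoothly weighted means. Liu and Liu [12] derive Bahadur representations for the bootstrap MAD and apply them to projection depth weighted means. Cholaquidis, Fraiman, Moreno and Perera [5] treat general depths, but assume a smooth depth function and use an estimator built from a density estimate. Ilienko, Molchanov and Turin [9] prove strong limit theorems for halfspace depth regions. For another depth, Molchanov and Nagy [17] show that nonunique optimizers lead to suprema of Gaussian processes as pointwise limits. In Theorem 1 such points are too few to affect the trimmed mean.

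Maxima of Gaussian fields with parabolic drift are basic to the cube-root theory of Kim and Pollard [11]. The closest analogue of our bias is the gap of order $n^{-2/3}$ between an empirical distribution function and its concave majorant; see Lopuhaä and Musta [13] and the work of Kulikov and Lopuhaä cited there. The limit in Theorem 2(b) is of the type found for quantiles by Kiefer [10]. For univariate representations of the MAD, see [15].

Several tools are borrowed. Lemma A.1 is a quantitative form of Aleksandrov's variational lemma ([19], Section 7.5). Lemma A.4 uses Lindeberg's method with a smoothed maximum, as in [3, 4]. The replacement of two observations in Lemma A.6 is a device from the study of stable algorithms [6, 7].

5.2. *Scope of the results.* The expansion uses only that the averaged function $y\mapsto y$ is locally Lipschitz. It therefore holds for other trimmed moments. For the 0–1 trimmed mean of $\|y\|^2$, the analogue of (5) is strictly negative at $N_d(0,I)$ itself.

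Theorems 2 and 3 concern the median and the MAD in fixed dimension, and they require more smoothness of $f$ than Theorem 1. When $B=0$, we do not claim that the exponent $1/4$ in Theorem 3 is optimal.

## APPENDIX: PROOFS AND AUXILIARY LEMMAS

Constants $c,C>0$ may change from line to line. They do not depend on $n$, $x$, $t$ or a direction. Put $\rho_t=(t-\beta^*)\min_S\sigma$. Since $O(0)=\beta^*$, we have $h_t\ge\rho_t$ on $S$ for $t>\beta^*$.

**PROOF OF PROPOSITION 1.** Suppose a ball in $K_t$ with center $z$ and radius $r>0$ passes through $x=z+rv$. Then $h_t(u)\ge u'z+r$, that is, $m_x(u)\ge r(1-u'v)=r\|u-v\|^2/2$. The maximizers in (1) are the zeros of $m_x$, and at least one exists. This proves (2).

Let $0<a<\rho_t$. Then $[h_t-a]\supset(1-a/\rho_t)K_t$. Each $z\in\partial[h_t-a]$ satisfies $v'z=h_t(v)-a$ for some $v\in S$. The point $x=z+av$ lies on $\partial K_t$ and has $r(x)\ge a$, and $z$ is its nearest point in $[h_t-a]$. The nearest point map is 1-Lipschitz, and surface area is monotone on convex bodies. Hence

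$$\mathcal H\{x\in\partial K_t:r(x)\ge a\}\ge(1-a/\rho_t)^{d-1}\mathcal H(\partial K_t).$$

Thus $\mathcal H\{r<a\}\le C\min(1,a/\rho_t)$, and integration gives (3). □

**PROOF OF THEOREM 1.** We begin with a deterministic lemma.

**LEMMA A.1.** *Let $0<\eta\le1$.*

(a) *If $\|h\|_\infty\le R$, then $[h+\eta]\setminus[h-\eta]$ has volume at most $C_R\eta$.*

(b) *Let $\beta^*<t\le\beta$ and $\|\delta\|_\infty\le\eta$. Put $e(x)=\inf_u\{m_x(u)+\delta(u)\}$ for $x\in\partial K_t$. Suppose that $|\phi|\le M$ on $[h_t+\eta]\setminus[h_t-\eta]$, and that $|\phi(y)-\phi(x)|\le\omega$ whenever $x\in\partial K_t$ and $\|y-x\|\le\eta$. Then*

$$\Big|\int\phi\,(1_{[h_t+\delta]}-1_{K_t})\,dy-\int_{\partial K_t}\phi\,e\,d\mathcal H\Big|\le C\eta\{\omega+M(\eta/\rho_t)^{3/4}\}.$$

*The same bound holds with $|1_{[h_t+\delta]}-1_{K_t}|$ and $|e|$ in place of the signed quantities.*

PROOF. The function $g(y)=\sup_u\{u'y-h(u)\}$ is convex and has a unit subgradient at every point. So $\|\nabla g\|=1$ almost everywhere and $\{g=s\}=\partial[h+s]$. The coarea formula gives (a).

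For (b), take $h=h_t$. Since $|e|\le\eta$, part (a) settles the case $\eta>\rho_t$. Let $\eta\le\rho_t$ and $|s|\le\eta$. Put $E=\{x\in\partial K_t:r(x)\ge2\eta\}$. By (2), the map $\pi_s(x)=x+sv(x)$ sends $E$ into $\{g=s\}$.

If $r(x),r(\bar x)\ge a$, then

$$(x-\bar x)'(v-\bar v)=m_x(\bar v)+m_{\bar x}(v)\ge a\|v-\bar v\|^2.$$

So $v$ is $1/a$-Lipschitz on $\{r\ge a\}$. Hence $\pi_s$ is injective on $E$. On each dyadic piece $\{a\le r<2a\}$ of $E$, it changes distances, and therefore $\mathcal H$, by a factor $1+O(\eta/a)$. By (3),

$$\int_{\partial K_t}\min(1,\eta/r)\,d\mathcal H\le C(\eta/\rho_t)^{3/4}.\tag{6}$$

Moreover $[h+s]\subset(1+\eta/\rho_t)K_t$, so $\mathcal H\{g=s\}\le\mathcal H(\partial K_t)+C\eta/\rho_t$. It follows that $\mathcal H$ on $\{g=s\}$ and the image of $\mathcal H|_E$ under $\pi_s$ differ by at most $C(\eta/\rho_t)^{3/4}$ in total variation.

For $x\in E$, we have $\pi_s(x)\in K_t$ exactly when $s\le0$. We have $\pi_s(x)\in[h+\delta]$ exactly when

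$$s\le\inf_u\{m_x(u)+\delta(u)+s\|u-v\|^2/2\}.$$

The last summand is at most $(\eta/r)m_x(u)$ in absolute value. So only directions with $m_x(u)\le4\eta$ matter, and the infimum is within $4\eta^2/r$ of $e(x)$. Integrate over $s\in[-\eta,\eta]$ by the coarea formula and use (6). This gives both versions of (b). □

We now prove the theorem. For a pair $z=(z_1,z_2)$ of bounded functions on $S$, let $O_n^z$ be given by (1) with $(\mu,\sigma)$ replaced by $(\mu,\sigma)+z/\sqrt n$. Put

$$\Theta_n(z)=\sqrt nP_n\big[(y-T)\{W(O_n^z)-W(O)\}\big],\qquad\Theta(z)=c_0\int(z_1+tz_2)(v)\,\Lambda(dx).$$

The map $\Theta$ is linear and bounded. For $z,\bar z$ in a bounded set and large $n$, the integrands of $\Theta_n$ vanish outside a fixed ball. On that ball $|O_n^z-O_n^{\bar z}|\le C\|z-\bar z\|_\infty/\sqrt n$.

Fix a continuous $z$. At a point with $r(x)>0$, near maximizers for $O_n^z(x)$ converge to $v$. Hence

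$$\sqrt n\{O_n^z(x)-O(x)\}\to-(z_1+tz_2)(v)/\sigma(v).$$

By the coarea formula, $W_0$ is differentiable at $O(x)$ for almost every $x$. Dominated convergence therefore handles the contribution of $W_0$ to $E\Theta_n(z)$. For the jump of $W$, apply Lemma A.1(b) with $\phi=(y-T)f$ and $\delta=(z_1+\beta z_2)/\sqrt n$. By (2), $\sqrt ne(x)\to(z_1+\beta z_2)(v)$ boundedly and almost everywhere on $\partial K$. Thus $E\Theta_n(z)\to\Theta(z)$. The variance of $\Theta_n(z)$ is at most the second moment of its integrand, which tends to zero. So $\Theta_n(z)\to\Theta(z)$ in probability.

Next,

$$\sup_{\|\bar z-z\|_\infty\le\varepsilon}\|\Theta_n(\bar z)-\Theta_n(z)\|\le C\varepsilon+C\sqrt nP_n(D),$$

where $D=[h_\beta+\delta+C\varepsilon/\sqrt n]\setminus[h_\beta+\delta-C\varepsilon/\sqrt n]$ is nonrandom. By Lemma A.1(a), the right side has mean at most $C\varepsilon$ for large $n$.

By (A), with arbitrarily high limiting probability, $z_n=\sqrt n(\mu_n-\mu,\sigma_n-\sigma)$ is within $\varepsilon$ of one of finitely many continuous pairs. For each of these pairs, $\sqrt nP_n(D)$ has variance tending to zero, so the last bound is $C\varepsilon+o_p(1)$ simultaneously for all of them. Hence $\Theta_n(z_n)=\Theta(z_n)+o_p(1)$. The same argument with $1$ in place of $y-T$ gives $P_nW(O_n)\to c_0$ in probability. Inserting the representations in (A) into $\Theta(z_n)$ completes the proof. □

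**PROOF OF THEOREM 2.** An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$. Write $Y\prec a$ if, for some $C$, $\|Y\|\le a\log^Cn$ w.o.p. Put $\eta=n^{-1/2}\log^2n$.

We use the relative Vapnik–Chervonenkis inequalities ([2], Theorem 5.1) in the following form. For any class of sets of bounded VC dimension, w.o.p. every set $A$ in the class satisfies

$$|P_nA-PA|\le(\log n)\sqrt{PA/n}+(\log^2n)/n.\tag{7}$$

For $b=(b_1,b_2)\in[-\eta,\eta]^2$, define shifted versions of the quantities in (4):

$$A_{j,u}^b=\{y:u'y\le h_j(u)+b_1+jb_2\},$$
$$\psi_{t,u}^b=\sum_ja_j(t,u)\big(PA_{j,u}^b-1_{A_{j,u}^b}\big),\qquad L_t^b(u)=P_n\psi_{t,u}^b.$$

For $s\in v^\perp$, write $u_s=(v+s)/\|v+s\|$. With $C_1$ a large constant, put

$$\Omega(v,\theta)=\{y:\min_j|v'y-h_j(v)|\le C_1\theta(1+\|y\|)\}.$$

**LEMMA A.2.** (a) *The functions $\mu$ and $\sigma$ are $C^3$ on $\mathbb R^d\setminus\{0\}$, and the $a_j$ are Lipschitz in $u\in S$. If $r(x)>0$, then $x=\nabla h_t(v)$, and for $s\in v^\perp$ with $\|s\|\le1$,*

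$$m_x(u_s)=\tfrac12s'\nabla^2h_t(v)s+O(\|s\|^3),\qquad s'\nabla^2h_t(v)s\ge r\|s\|^2.$$

*The image of $|\Lambda|$ under $x\mapsto v(x)$ is at most $C\mathcal H$, and $\int r^{-8/9}d|\Lambda|<\infty$.*

(b) *We have $P(A_{j,u}^b\triangle A_{j,\bar u}^{\bar b})\le C(\|u-\bar u\|+\|b-\bar b\|)$ and $P\Omega(v,\theta)\le C\theta$. Also*

$$P(\Omega(v,\theta)\cap\Omega(\bar v,\bar\theta))\le C\theta\min\{1,\bar\theta/\sin\angle(v,\bar v)\}.$$

*If $\theta\ge\eta$ and $\|u-v\|\le\theta$, then $|\psi_{t,u}^b-\psi_{t,v}|\le C(\theta+1_{\Omega(v,\theta)})$.*

PROOF. For $s\in v^\perp$,

$$P\{(v+s)'X\le a\}=\int_{v^\perp}\int_{-\infty}^{a-s'z}f(z+\tau v)\,d\tau\,dz.$$

By (B1), the derivatives of the inner integral in $(s,a)$ of orders 1 to 3 are bounded by $C(1+\|z\|)^{-d}$. This bound is integrable on $v^\perp$. By homogeneity, $P\{u'X\le a\}$ is $C^3$ in $(u,a)$ for $u\ne0$. Condition (B2) and the implicit function theorem give the stated smoothness.

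The homogeneous function $m_x\ge0$ vanishes at $v$, so $x=\nabla h_t(v)$. Taylor's formula and (2) give the next two assertions. For $D\subset S$, the set $\{x\in\partial K_t:r(x)>0,\ v(x)\in D\}$ lies in the Lipschitz image $\nabla h_t(D)$. This bounds the image measure. Integrability of $r^{-8/9}$ follows from (3).

For (b), split $\mathbb R^d$ into the regions $2^k\le1+\|y\|<2^{k+1}$, on which $f\le C2^{-k(d+1)}$. Within such a region, a slab of width $C\theta2^k$ has volume at most $C\theta2^{kd}$. Its intersection with a slab of width $C\bar\theta2^k$ has volume at most $C\theta\bar\theta2^{kd}/\sin\angle(v,\bar v)$. Summing over $k$ proves the three probability bounds. Finally, the indicators of $A_{j,u}^b$ and $A_{j,v}^0$ agree outside $\Omega(v,\theta)$. □

**LEMMA A.3.** *Put $\hat b(u)=(\mu_n(u)-\mu(u),\sigma_n(u)-\sigma(u))$. W.o.p., $\hat b$, $\delta_t$ and $L_t^b$ are uniformly $O(n^{-1/2}\log n)$. Uniformly in all arguments, with $0\le t\le\max(1,\beta)$, w.o.p.*

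$$|L_t^b(u)-L_t^{\bar b}(\bar u)|\le C(\log n)\sqrt{(\|u-\bar u\|+\|b-\bar b\|)/n}+C(\log^2n)/n,\tag{8}$$

$$\delta_t(u)-L_t^{\hat b(u)}(u)\prec n^{-1},\qquad\delta_t(u)-L_t(u)\prec n^{-3/4},\tag{9}$$

$$\hat b(u)-\hat b(\bar u)\prec\sqrt{\|u-\bar u\|/n}+n^{-3/4}.\tag{10}$$

PROOF. The first assertion follows from (7) for halfspaces and from (B2). Inequality (8) follows from (7) for differences of halfspaces and from Lemma A.2(b).

Almost surely no hyperplane contains more than $d$ observations. So with $A_j=A_{j,u}^{\hat b(u)}$, both $P_nA_0$ and $P_nA_1-P_nA_{-1}$ equal $1/2+O(1/n)$. Expanding $PA_j$ gives

$$(P-P_n)A_0=p_0\hat b_1+O(\eta^2),$$
$$(P-P_n)A_1-(P-P_n)A_{-1}=(p_1-p_{-1})\hat b_1+p\hat b_2+O(\eta^2).$$

Multiply these by $a_0$ and $t/p$, respectively, and add. This proves the first part of (9). The second part then follows from (8). Taking $t=0$ and $t=1$ gives (10). □

Halfspaces form a Donsker class, so (9) and Lemma A.2(b) imply (A). Now put

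$$\theta(x)=(nr^2)^{-1/3}\log n,\qquad\mathcal G=\{x\in K\setminus K_{\beta^*}:r(x)\ge n^{-1/5}\},\qquad\bar\theta=n^{-1/5}\log n.$$

On $\mathcal G$ we have $\eta\le\theta(x)\le\bar\theta$ for large $n$. For $x\in\mathcal G$, define

$$Y^b(x)=\inf_{s\in v^\perp,\ \|s\|\le\theta(x)}\{m_x(u_s)+L_t^b(u_s)-L_t(v)\}.$$

**LEMMA A.4.** *We have $0\le\Psi\le Cr^{-1/3}$. Uniformly in $x\in\mathcal G$ and nonrandom $b\in[-\eta,\eta]^2$,*

$$EY^b(x)+n^{-2/3}\Psi(x)\prec n^{-7/9}r^{-8/9}.$$

PROOF. Write $\theta=\theta(x)$, $Q=\nabla^2h_t(v)$ and $G=G_x$. The fields $G(a\,\cdot)$ and $\sqrt aG$ have the same law. Since $\gamma_x(s)\le C\|s\|$, the variable $\sup_{\|s\|\le1}|G(s)|$ has uniformly sub-Gaussian tails. Summing over dyadic annuli gives, for $a\ge1$,

$$\Pr\{G(s)>r\|s\|^2/2\text{ for some }\|s\|\ge ar^{-2/3}\}\le Ce^{-ca^3}.$$

The same decomposition shows that the supremum in (5) has $L^2$ norm at most $Cr^{-1/3}$. Rescale $s$ by $n^{1/3}$, take $a=\log n$, and apply the Cauchy–Schwarz inequality. This gives

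$$E\sup_{\|s\|\le\theta}\{n^{-1/2}G(s)-\tfrac12s'Qs\}=n^{-2/3}\Psi(x)+O(1/n).\tag{11}$$

Put $\xi_s=\psi_{t,v}^b-\psi_{t,u_s}^b$. Since $EL_t^b(v)=EL_t(v)=0$, Lemma A.2(a) gives

$$-EY^b(x)=E\sup_{\|s\|\le\theta}\{P_n\xi_s-\tfrac12s'Qs\}+O(\theta^3).\tag{12}$$

We claim that, for $\|s\|,\|\bar s\|\le\theta$,

$$P(\xi_s-\xi_{\bar s})^2=\gamma_x(s-\bar s)+O(\theta^2).\tag{13}$$

Up to a uniform error $O(\theta)$, the difference $\xi_s-\xi_{\bar s}$ equals

$$\sum_ja_j(t,v)\big(1_{A_{j,u_s}^b}-1_{A_{j,u_{\bar s}}^b}\big).$$

This sum has $L^1(P)$ norm $O(\theta)$, so it suffices to compute its second moment. In the coordinates $y=z+\tau v$, $z\in v^\perp$, the halfspace $A_{j,u_s}^b$ is

$$\tau\le h_j(v)+b_1+jb_2-s'(z-\nabla h_j(v))+O(\theta^2),$$

where the error does not depend on $z$. For fixed $z$, the $j$th difference of indicators is thus, up to sign, the indicator of an interval. Its length is $|(s-\bar s)'(z-\nabla h_j(v))|+O(\theta^2)$, and it lies within $C\theta(1+\|z\|)$ of $h_j(v)$.

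By (B1), replacing $f$ on this interval by $f(z+h_j(v)v)$ costs at most $C\theta^2\int(1+\|z\|)^{-d}dz$ in total. The three intervals are disjoint unless $\|z\|\ge c/\theta$. Such $z$ contribute at most $C\theta\int_{\|z\|\ge c/\theta}(1+\|z\|)^{-d}dz=O(\theta^2)$. This proves (13). By polarization, the covariances of $\xi$ and $G$ differ by $O(\theta^2)$.

Restrict the suprema in (11) and (12) to a $1/n$-net with at most $Cn^d$ points. By (8) and the Gaussian modulus of continuity, their means change by an amount $\prec1/n$. On the net, put

$$M(z)=\nu^{-1}\log\sum_s\exp\{\nu(z_s-\tfrac12s'Qs)\}.$$

This function is within $C(\log n)/\nu$ of the maximum. The absolute values of its second partial derivatives sum to at most $2\nu$, and those of its third partial derivatives to at most $6\nu^2$.

In $EM(n^{-1}\sum_i\xi(X_i))$, replace the summands one at a time by independent copies of $G$. We have $P\sup_s|\xi_s|^3\le C\theta$ by Lemma A.2(b), and $E\sup_{\|s\|\le\theta}|G(s)|^3\le C\theta^{3/2}$. By Taylor's formula and (13), the two expected maxima differ by at most

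$$C\{(\log n)/\nu+\nu\theta^2/n+\nu^2\theta/n^2\}.$$

Choose $1/\nu=(\theta/n^2)^{1/3}+\theta/\sqrt n$. Including the error in (12), the total error is

$$\prec n^{-7/9}r^{-2/9}+n^{-5/6}r^{-2/3}+n^{-1}r^{-2}.$$

Since $n^{-1/5}\le r\le C$, each term is $O(n^{-7/9}r^{-8/9})$. □

Put $g_n(y)=c_0^{-1}(y-T)\{W(O_n(y))-W(O(y))\}$. Then

$$\frac{P_nW(O_n)}{c_0}\,(T_n-T)=c_0^{-1}P_n[(y-T)W(O)]+Pg_n+(P_n-P)g_n.\tag{14}$$

The next two lemmas treat the last two terms.

**LEMMA A.5.** *With $\kappa=1/(120d)$,*

$$Pg_n-\int L_t(v)\,\Lambda(dx)-n^{-2/3}B\prec n^{-3/4-\kappa/4}.$$

PROOF. *Reduction to the contours.* Put $e_n(x)=\inf_u\{m_x(u)+\delta_t(u)\}$. Apply Lemma A.1(b) with $\phi=(y-T)f$ at each level $t>\beta^*$, and integrate against $\lambda$. The total error is $O(\eta^{7/4})$, because $\int_{(\beta^*,\beta]}\rho_t^{-3/4}|\lambda|(dt)<\infty$.

Now consider $t\le\beta^*$. W.o.p., the set $K_{n,t}$ is empty unless $t\ge\beta^*-C\eta$, and its volume is $O(\eta)$. These levels contribute $O(\eta^2)$. Hence

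$$Pg_n-\int e_n\,d\Lambda\prec n^{-7/8}.\tag{15}$$

*Localization.* Suppose that $\|u-v\|\ge\theta(x)/2$. By (2), $m_x(u)$ is at least $c(\log n)^{3/2}\sqrt{\|u-v\|/n}$, and also at least $cn^{-2/3}$. By (8) and (9), w.o.p. it then exceeds $|\delta_t(u)-\delta_t(v)|$. Such directions can be omitted from the infimum defining $e_n$. Consequently, simultaneously for all $x$ with $r(x)>0$,

$$e_n(x)-L_t(v)\prec n^{-2/3}r^{-1/3}.\tag{16}$$

Outside $\mathcal G$ we have $r^{-1/3}\le n^{-1/9}r^{-8/9}$. So the $\Lambda$-integrals of $e_n-L_t(v)$ and of $n^{-2/3}\Psi$ over the complement of $\mathcal G$ are both $\prec n^{-7/9}$.

*Concentration.* Fix $b$ and a Borel set $D\subset\mathcal G$. By Lemma A.2(b), changing one observation from $y$ to $\bar y$ changes $\int_DY^bd\Lambda$ by at most $(U(y)+U(\bar y))/n$, where

$$U(y)=C\int_{\mathcal G}\{\theta(x)+1_{\Omega(v(x),\theta(x))}(y)\}\,|\Lambda|(dx)\le C.$$

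Write $PU^2$ as a double integral and bound one of the two values of $\theta$ by $\bar\theta$. Use the intersection bound and the bound on the image measure from Lemma A.2. Since $\int_S\min\{1,\bar\theta/\sin\angle(v,\bar v)\}\,\mathcal H(d\bar v)\le C\bar\theta\log n$, we get

$$PU^2\le C\bar\theta\log n\int\theta\,d|\Lambda|\prec n^{-8/15}.$$

The Doob martingale of $\int_DY^bd\Lambda$ therefore has increments bounded by $C/n$. Its conditional variances sum to at most $4PU^2/n$. For increments bounded by $a$ and total conditional variance at most $s^2$, Freedman's inequality [8] gives the tail bound $2\exp\{-z^2/(2s^2+2az)\}$ at $z$. Applying it to each coordinate, we obtain

$$\int_D(Y^b-EY^b)\,d\Lambda\prec n^{-23/30}.\tag{17}$$

The constants do not depend on $D$ or $b$.

*Removal of the random shift.* Partition $S$ into $O(n^{\kappa(d-1)})$ cells $S_k$ of diameter at most $n^{-\kappa}$. Put $D_k=\{x\in\mathcal G:v(x)\in S_k\}$. By a union bound, (17) holds simultaneously for all $D_k$ and all $b$ in the grid $n^{-1}\mathbb Z^2\cap[-\eta,\eta]^2$.

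Fix a point $u_k\in S_k$, and let $b^{(k)}$ be the grid point nearest to $\hat b(u_k)$. Let $x\in D_k$ and $\|s\|\le\theta(x)$. By (10), $\hat b(u_s)-b^{(k)}\prec n^{-1/2-\kappa/2}$. By (8) and the first part of (9),

$$\delta_t(u_s)-L_t^{b^{(k)}}(u_s)\prec n^{-3/4-\kappa/4}.$$

These directions $u_s$ include every $u$ with $\|u-v\|<\theta(x)/2$. So, uniformly in $k$ and $x\in D_k$,

$$e_n(x)-L_t(v)-Y^{b^{(k)}}(x)\prec n^{-3/4-\kappa/4}.$$

Integrate over $D_k$, apply (17) and Lemma A.4, and sum over $k$. The errors from (17) total $\prec n^{-23/30+1/120}=n^{-3/4-1/120}$. Those from Lemma A.4 total $\prec n^{-7/9}$. Together with (15), this proves the lemma. □

**LEMMA A.6.** *We have $(P_n-P)g_n\prec n^{-3/4}$ and $n^{3/4}(P_n-P)g_n\xrightarrow{d}\Gamma^{1/2}N$.*

PROOF. *Conditioning on the observations away from a contour.* Fix $t\in[0,\beta]$. Choose a nonrandom set $\Sigma\supset[h_t+\eta]\setminus[h_t-\eta]$ with $P\Sigma=C_2\eta$, where $C_2$ is a large constant. Put

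$$\tilde L(u)=(P_n-P)(\psi_{t,u}1_{\Sigma^c}),\qquad\tilde K=[h_t+\tilde L],\qquad\tilde g=(y-T)(1_{\tilde K}-1_{K_t})1_\Sigma.$$

Apply (7) to $\Sigma$ and its intersections with halfspaces, and use (9). W.o.p.,

$$\|\delta_t-\tilde L\|_\infty\le\varepsilon_n:=n^{-3/4}\log^Cn.\tag{18}$$

Let $\mathcal F$ be generated by the indices and values of the observations outside $\Sigma$. Then $\tilde L$ is $\mathcal F$-measurable. Given $\mathcal F$, the remaining observations are independent with law $P(\cdot\mid\Sigma)$. For a uniformly bounded, $\mathcal F$-measurable function $g$ supported on $\Sigma$,

$$(P_n-P)g=\frac1n\sum_{X_i\in\Sigma}\Big(g(X_i)-\frac{Pg}{P\Sigma}\Big)+(P_n\Sigma-P\Sigma)\frac{Pg}{P\Sigma}.\tag{19}$$

Both terms are $\prec n^{-3/4}$, by Hoeffding's inequality and (7).

By (18), w.o.p. the function $(y-T)(1_{K_{n,t}}-1_{K_t})$ differs from $\tilde g$ by at most $C1_D$, where

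$$D=\Sigma\cap\big([h_t+\tilde L+\varepsilon_n]\setminus[h_t+\tilde L-\varepsilon_n]\big),\qquad PD\le C\varepsilon_n.$$

Applying (19) to $\tilde g$ and to $1_D$ gives

$$(P_n-P)[(y-T)(1_{K_{n,t}}-1_{K_t})]\prec n^{-3/4}.$$

The constants do not depend on $t$, and w.o.p. the left side is bounded for all $t$. By Fubini's theorem and Markov's inequality, w.o.p. the exceptional levels have $|\lambda|$-measure at most $1/n$. Integration against $\lambda$ proves the first assertion.

*Replacement of $g_n$ by $\tilde g$.* Now take $t=\beta$. On a large fixed ball, put

$$g=(y-T)\{W_0(O_n)-W_0(O)+w(\alpha)(1_{K_{n,\beta}}-1_{\tilde K})\},$$

and put $g=0$ outside the ball. W.o.p., $c_0g_n=w(\alpha)\tilde g+g$. The function $g$ is bounded and symmetric in the observations. By (18) and Lemma A.1(a), $EP\|g\|^2\prec n^{-3/4}$. We show that

$$E\|(P_n-P)g\|\prec n^{-7/8}.\tag{20}$$

Put $\tau=(\log^3n)/n$. By (7) and (B2), w.o.p. for every $u$ each of the two intervals of length $\tau$ adjacent to $\mu_n(u)$ contains at least $c\log^3n$ projected observations. The same holds for the absolute deviations and the intervals adjacent to $\sigma_n(u)$. Replacing two observations therefore changes $\mu_n$ and $\sigma_n$ by $O(\tau)$, uniformly in $u$. It changes $\tilde L$ by $O(1/n)$.

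Work with one coordinate of $g$. Let $g^i$ be computed with $X_i$ replaced by an independent copy, and $g^{12}$ with both $X_1$ and $X_2$ replaced. W.o.p., each of $g$, $g^1$ and $g^2$ differs from $g^{12}$ pointwise by at most $\chi=C(\tau+1_{D^*})$. Here $D^*$ is the union of the shells $[h+C\tau]\setminus[h-C\tau]$ for $h=h_\beta+\delta_\beta$ and $h=h_\beta+\tilde L$, both computed after the two replacements. So $\chi$ is independent of $(X_1,X_2)$, and $P\chi\le C\tau$ w.o.p.

Write $\bar g=g-Pg$, and similarly for $g^i$ and $g^{12}$. Then

$$E\Big|(P_n-P)g-\frac1n\sum_i\bar g^i(X_i)\Big|\le C\tau.$$

Each of the products $\bar g^{12}(X_1)\bar g^2(X_2)$, $\bar g^1(X_1)\bar g^{12}(X_2)$ and $\bar g^{12}(X_1)\bar g^{12}(X_2)$ has mean zero, as integration over $X_2$ or $X_1$ shows. Hence

$$|E\bar g^1(X_1)\bar g^2(X_2)|=\big|E[(\bar g^1-\bar g^{12})(X_1)\,(\bar g^2-\bar g^{12})(X_2)]\big|\le4E(P\chi)^2+O(n^{-2})\le C\tau^2.$$

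The second moment of $n^{-1}\sum_i\bar g^i(X_i)$ is thus at most $n^{-1}EPg^2+C\tau^2$. This proves (20).

*The limit.* Apply (19) to $\tilde g$. Since $\|\tilde L\|_\infty=O_p(n^{-1/2})$, we have $P\tilde g=O_p(n^{-1/2})$. The second term of (19) is therefore $O_p(n^{-1}\eta^{-1/2})=o_p(n^{-3/4})$.

Multiply the first term by $n^{3/4}$. Given $\mathcal F$, it is a sum of independent centered vectors bounded by $Cn^{-1/4}$, with covariance

$$\frac{P_n\Sigma}{P\Sigma}\sqrt n\Big(P\tilde g\tilde g'-\frac{P\tilde g\,P\tilde g'}{P\Sigma}\Big)=\sqrt nP\tilde g\tilde g'+o_p(1).$$

By the unsigned version of Lemma A.1(b), together with (16) and (18), this equals

$$\int_{\partial K}(x-T)(x-T)'\,|\sqrt nL_\beta(v(x))|\,f(x)\,\mathcal H(dx)+o_p(1).$$

Call the integral $\Gamma_n$. The conditional characteristic function at $a$ is $\exp(-a'\Gamma_na/2)+o_p(1)$. By continuous mapping, $w(\alpha)^2c_0^{-2}\Gamma_n\xrightarrow{d}\Gamma$. Taking expectations and using (20) proves the second assertion. □

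We can now finish the proof of Theorem 2. W.o.p., $|W(O_n)-W(O)|\le C(\eta+1_\Sigma)$, with $\Sigma$ chosen at $t=\beta$. Hence $P_nW(O_n)-c_0\prec n^{-1/2}$. The right side of (14) is also $\prec n^{-1/2}$. Dropping the factor on the left of (14) therefore causes an error $\prec1/n$. Lemmas A.5 and A.6 now give (a) and (b).

Finally, let $w(\alpha)\ne0$, and let $f>0$ on a nonempty relatively open part $D$ of $\partial K$. Since $x=\nabla h_\beta(v(x))$ almost everywhere, $D$ lies in no hyperplane. For every $u$, the function $\psi_{\beta,u}$ jumps at a level where $u'X$ has positive density, so $Z(u)$ has positive variance. By Fubini's theorem, almost surely $Z(v(x))\ne0$ almost everywhere on $D$. Hence $\Gamma$ is positive definite.

By Lemma A.2(a), the integral term of $\ell$ is continuous at $y$ unless $\{v\in S:v'y=h_j(v)\}$ has positive measure for some $j$. For fixed $j$, the sets belonging to distinct $y$ meet in null sets. So there are only countably many exceptional $y$. At every other $y\in D$, the function $\ell$ jumps by $w(\alpha)(y-T)/c_0$ across $\partial K$. If $a'Va=0$, then $a'\ell(X)=0$ almost surely, and therefore $a'(y-T)=0$ on $D$. This forces $a=0$. □

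**PROOF OF THEOREM 3.** The function $\ell$ is bounded and centered. By the Berry–Esseen theorem for convex sets [1], the law of $\sqrt nP_n\ell$ is within $O(n^{-1/2})$ of $N_d(0,V)$, uniformly over convex sets. The $\varepsilon$-neighborhood of the boundary of any convex set has $N_d(0,V)$-measure at most $C\varepsilon$. Apply these facts to the inner and outer parallel sets at distance $\varepsilon=n^{-1/4}\log^Cn$, and use Theorem 2(a). This proves the first bound.

The total variation distance between $N_d(b,V)$ and $N_d(0,V)$ is attained on a halfspace. It equals

$$2\Phi(\|V^{-1/2}b\|/2)-1=\|V^{-1/2}b\|/\sqrt{2\pi}+O(\|b\|^3).$$

Taking $b=n^{-1/6}B$ gives the second assertion.

If $F$ is symmetric about the origin, then $T=0$, and $O$, $f$ and $\Psi$ are even. The integrand defining $B$ is then odd, so $B=0$. □

**PROOF OF COROLLARY 1.** Conditions (B1) and (B2) hold because $f$ is positive, smooth, and equal to $f_0$ outside a ball. The perturbation $y_1q(\|y\|)$ is odd. It therefore integrates to zero over $\mathbb R^d$ and over every centered slab or ball. Since $\int q(s)s^dds=0$, it also integrates to zero over every halfspace whose boundary contains the origin. Thus $\mu=0$, $\sigma(u)=m_0\|u\|$, and $K$ is the ball of radius $\beta m_0$. Moreover,

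$$T=\frac{\varepsilon\,\mathcal H(S)}{d\,c_0}\Big(\int q(s)s^{d+1}ds\Big)(1,0,\dots,0)'\ne0.$$

The perturbation is odd on $v^\perp$ and vanishes on the hyperplanes $v'y=\pm m_0$. So $p_j$ and $\gamma_x$ are the same as under $f_0$. Let $\varphi$ be the $N(0,1)$ density. For $x\in\partial K$,

$$\gamma_x(s)=\sqrt{\frac2\pi}\Big(\frac1{\varphi(0)}+\frac{\beta^2}{2\varphi(m_0)}\Big)\|s\|=(2+\beta^2e^{m_0^2/2})\|s\|.$$

Also $\nabla^2h_\beta(v)=\beta m_0I$ on $v^\perp$. Brownian scaling shows that $\Psi$ has the constant value $\omega_{d-1}(2+\beta^2e^{m_0^2/2})^{2/3}(\beta m_0)^{-1/3}$ on $\partial K$.

Since $f=f_0$ on $\partial K$, we have $\int_{\partial K}(x-T)f\,d\mathcal H=-\chi_d(\beta m_0)T$. Substitution in (5) gives the formula for $B$. The matrix $V$ is positive definite by Theorem 2, so Theorem 3 applies. □
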